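\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}
\begin{center}
\textbf{\Large On the number of multiplicatively dependent vectors of a given rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

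\begin{abstract}
We prove that the number of multiplicatively dependent $n$-tuples of multiplicative rank $2j\geq 4$, whose coordinates are integers of height at most $H$ in a number field of degree $d$, is
$$
H^{d(n-j-1)}\exp\left((\gamma_j+o(1))\left(\frac{d\log H}{\log\log H}\right)^{1-1/j}\right)
$$
with an explicit constant $\gamma_j>0$. For the other ranks, and for coordinates which are not required to be integral, we find the exact power of $H$ and show that the remaining factor is $(\log H)^{O(1)}$. Over $\Q$ we obtain asymptotic formulas in these other cases. This answers, for a fixed number field, a question of Pappalardi, Sha, Shparlinski, and Stewart~\cite{PSSS}.
\end{abstract}

\section{Introduction}
Let $K$ be a number field of degree $d$ and $\OK$ be its ring of integers. By the height of an element of $K$ we mean its absolute Weil height. A vector $(x_1,\ldots,x_n)\in (K^*)^n$ is {\it multiplicatively dependent} if $x_1^{k_1}\cdots x_n^{k_n}=1$ for some nonzero $(k_1,\ldots,k_n)\in\Z^n$. Such a vector has {\it multiplicative rank} $s$ if its shortest dependent subtuple has length $s+1$. Thus $0\leq s\leq n-1$. Let $L_{n,K,s}(H)$ be the number of dependent vectors of rank $s$ whose coordinates lie in $\OK$ and have height at most $H$. Let $L^*_{n,K,s}(H)$ be the corresponding number for coordinates in $K$.

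Pappalardi, Sha, Shparlinski, and Stewart~\cite{PSSS} found asymptotic formulas for the total number of dependent vectors. Their main terms come from the ranks $0$ and $1$. For the higher ranks they proved
\begin{equation}\label{psss}
L_{n,K,s}(H)\leq H^{d(n-\lceil (s+1)/2\rceil)}\exp\left(\frac{c\log H}{\log\log H}\right)
\end{equation}
with $c=c(n,K)$, and an upper bound of a similar shape for $L^*_{n,K,s}(H)$. They raised the question of how tight these bounds are, and gave the lower bound
\begin{equation}\label{pssslow}
L_{2j,\Q,2j-1}(H)\gg H^j(\log H)^{(j-1)^2}.
\end{equation}
This comes from the equation $x_1\cdots x_j=y_1\cdots y_j$. The asymptotic number of its solutions is known by Ayyad, Cochrane, and Zheng~\cite{ACZ} for $j=2$, and by Harper, Nikeghbali, and Radziwi\l\l~\cite{HNR} and Heap and Lindqvist~\cite{HL} for all $j$. Later work on dependent vectors, such as~\cite{KSSS}, concerns their distribution. We are not aware of an improvement of \eqref{psss} or \eqref{pssslow}.

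In this paper, we determine the factor that should replace the exponential in \eqref{psss}. The answer depends on the parity of $s$. Put
$$
E(t)=\int_t^{\infty}\frac{e^{-u}}u\,du.
$$
The function $e^tE(t)=\int_0^\infty e^{-u}(t+u)^{-1}du$ decreases from $\infty$ to $0$ on $(0,\infty)$. For $j\geq 2$, let $t_j$ be the solution of $(j-1)e^tE(t)=1$, and let
$$
\gamma_j=\left(\frac j{j-1}\right)^{2-1/j}\left(\frac{t_j^{\,j-1}e^{-t_j}}{(j-1)!}\right)^{1/j}.
$$

\begin{theorem}\label{main}
Let $2\leq s\leq n-1$. If $s=2j$ with $j\geq 2$, then
\begin{equation}\label{m1}
L_{n,K,s}(H)=H^{d(n-j-1)}\exp\left((\gamma_j+o(1))\left(\frac{d\log H}{\log\log H}\right)^{1-1/j}\right).
\end{equation}
If $s=2$ or $s$ is odd, then
\begin{equation}\label{m2}
L_{n,K,s}(H)=H^{d(n-\lceil (s+1)/2\rceil)}(\log H)^{O(1)}.
\end{equation}
In all cases,
\begin{equation}\label{m3}
L^*_{n,K,s}(H)=H^{d(2n-s-1)}(\log H)^{O(1)}.
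\end{equation}
\end{theorem}

Here \eqref{m2} and \eqref{m3} assert both upper and lower bounds. For $K=\Q$ we refine them to asymptotic formulas. Let
$$
\rho_j=\prod_p\left(1-\frac1p\right)^{j^2}\sum_{\nu=0}^{\infty}\binom{\nu+j-1}{j-1}^2\frac1{p^{\nu}}.
$$
Let $V_j$ be the volume of the polytope of doubly stochastic $j\times j$ matrices, and $V_j^*$ be the volume of its face of matrices with zero diagonal. Each volume is taken in the affine span of the polytope, normalized so that the lattice of integer points has covolume $1$.

\begin{theorem}\label{mainQ}
For $n\geq 3$, we have
\begin{equation}\label{q1}
L_{n,\Q,2}(H)\sim 2^nn(n-1)(n-2)H^{n-2}\log H\log\log H.
\end{equation}
For $4\leq 2j\leq n$, we have
\begin{equation}\label{q2}
L_{n,\Q,2j-1}(H)\sim 2^{n-1}\binom n{2j}\binom{2j}j\binom{2j-2}{j-1}\rho_jV_j\,H^{n-j}(\log H)^{(j-1)^2}.
\end{equation}
For $3\leq m\leq n$, we have
\begin{equation}\label{q3}
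L^*_{n,\Q,m-1}(H)\sim 2^{2m-1}\left(\frac{12}{\pi^2}\right)^{n-m}\binom nm\binom{2m-2}{m-1}\rho_mV_m^*\,H^{2n-m}(\log H)^{m^2-3m+1}.
\end{equation}
\end{theorem}

For $K\neq\Q$ we do not determine the powers of $\log H$ in \eqref{m2} and \eqref{m3}. We also do not treat the variant in~\cite{PSSS} where only the degree of the coordinates is fixed.

The large factor in \eqref{m1} is caused by relations whose exponents grow with $H$. The lower bound comes from
\begin{equation}\label{family}
x_0^kx_1\cdots x_{j-1}=y_0^ky_1\cdots y_j,\qquad k\asymp\left(\frac{\log H}{\log\log H}\right)^{1/j}.
\end{equation}
For the upper bound we need an estimate which is uniform in the exponents, and we obtain it by Rankin's method with weights depending on the exponents. Section 2 reduces the problem to minimal dependent tuples, and Section 3 proves Theorem~\ref{main}. In Section 4, we write the coordinates as products of entries of an array with coprimality conditions, and prove Theorem~\ref{mainQ}. Some values of the constants are given in Section 5.

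All asymptotic statements are for $H\rightarrow\infty$. Implied constants may depend on $n$, $K$, the length of the tuples, and $\epsilon$, but never on the exponents of a relation. We write
$$
X=H^d,\qquad \LL=\log X.
$$
Ideals are nonzero and integral unless called fractional. The norm of $\fa$ is $|\fa|$, and $\fp$ is a prime ideal. The {\it degree} $|\bb|$ of a vector $\bb$ of nonnegative integers is the sum of its coordinates. We use Dirichlet's unit theorem, the bound $O(y)$ for the number of ideals of norm at most $y$, and the prime ideal theorem: each of the $h_K$ ideal classes contains $(1+o(1))y/(h_K\log y)$ prime ideals of norm at most $y$ (see~\cite{N}).

\section{Minimal dependent tuples}
We call a dependent $m$-tuple {\it minimal} if every proper subtuple is independent. Equivalently, its relations form a group of rank $1$, and a nonzero relation has no zero exponent. Let $C_m(H)$ and $C_m^*(H)$ be the numbers of minimal $m$-tuples of height at most $H$ with coordinates in $\OK$ and in $K$ respectively.

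By the unit theorem, every principal ideal $\fa$ has a generator $x$ such that
$$
\log|\sigma(x)|=\frac1d\log|\fa|+O(1)
$$
for all complex embeddings $\sigma$. We fix one and call it the {\it balanced} generator. If all conjugates of $x\in\OK$ have modulus at least $1$, then the height of $x$ is $|x\OK|^{1/d}$. This applies to balanced generators of ideals of large norm, and to their products. Also, there is $c_0=c_0(K)>0$ such that a quotient of balanced generators of two ideals of norm at most $c_0X$ has height at most $H$.

\begin{lemma}\label{ideals}
i) If $x\in K^*$ has height at most $H$, then the numerator and the denominator of $x\OK$ have norm at most $X$. A fractional ideal has $O(\LL^d)$ generators of height at most $H$.

ii) Let $|\fa|\leq X^{2n}$. The number of ideals of norm at most $X$ composed of prime factors of $\fa$ is $O(X^{\epsilon})$.
\end{lemma}
\begin{proof}
The elements $x$ and $1/x$ have the same height. This gives the bounds for the norms, and also $|\log|\sigma(x)||\leq\LL$ for every $\sigma$. The logarithmic embedding of the units has finite kernel and discrete image, so i) follows. The number in ii) is at most $X^{\epsilon/2}\prod_{\fp|\fa}(1-|\fp|^{-\epsilon/2})^{-1}$, and all but $O(1)$ of the factors are at most $|\fp|^{\epsilon/(4n)}$.
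\end{proof}

Let $T$ and $T^*$ be the numbers of nonzero elements of height at most $H$ in $\OK$ and in $K$. We have
\begin{equation}\label{T}
T=X\LL^{O(1)},\qquad T^*=X^2\LL^{O(1)}.
\end{equation}
The upper bounds follow from Lemma~\ref{ideals}. The lower bounds follow by counting balanced generators of principal prime ideals and their quotients.

\begin{lemma}\label{extend}
For $3\leq m\leq n$, we have
$$
L_{n,K,m-1}(H)\sim\binom nmT^{n-m}C_m(H),\qquad L^*_{n,K,m-1}(H)\sim\binom nm(T^*)^{n-m}C^*_m(H).
$$
\end{lemma}
\begin{proof}
A vector of rank $m-1$ contains a minimal $m$-tuple, so the right sides are upper bounds. Conversely, place a minimal $m$-tuple in $m$ of the positions and choose the other coordinates one at a time. By Lemma~\ref{ideals}, all but $O(X^{\epsilon})$ choices of a new coordinate have nonzero valuation at some prime where all earlier coordinates have valuation zero. If each choice is of this kind, then no new coordinate occurs in any relation. The vector then has rank $m-1$ and contains exactly one minimal tuple. The result follows from \eqref{T}.
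\end{proof}

The following is Rankin's method in several variables.

\begin{lemma}\label{rankin}
Let $\mathcal{M}\subseteq\Z_{\geq0}^r$ contain $\mathbf{0}$, and let $\mathbf{w}\in[0,\infty)^r$. Let $S$ be the number of $r$-tuples of ideals of norm at most $X$ whose valuation vector at every prime belongs to $\mathcal{M}$. Then
\begin{equation}\label{rk}
S\leq X^{w_1+\cdots+w_r}\prod_{|\fp|\leq X}F(|\fp|),\qquad F(q)=\sum_{\mathbf{v}\in\mathcal{M}}q^{-\mathbf{w}\cdot\mathbf{v}}.
\end{equation}
If all $w_i\geq1/3$, and $\mathbf{w}\cdot\mathbf{v}\geq1$ for all nonzero $\mathbf{v}\in\mathcal{M}$, then the product is at most $\LL^{O(1)}$ uniformly in $\mathcal{M}$ and $\mathbf{w}$.
\end{lemma}
\begin{proof}
Give the tuple $(\fa_1,\ldots,\fa_r)$ the weight $\prod(X/|\fa_i|)^{w_i}\geq1$ and drop the conditions on the norms, keeping only that all prime factors have norm at most $X$. This gives \eqref{rk}. There are at most $(D+1)^r$ vectors of degree $D$. Thus the additional assumptions give $F(q)\leq1+\sum_{D\geq1}(D+1)^rq^{-\max(1,D/3)}=1+O(1/q)$.
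\end{proof}

\begin{prop}\label{easy}
For $j\geq2$ and $m\geq3$, we have
$$
C_{2j}(H)=X^j\LL^{O(1)},\qquad C_m^*(H)=X^m\LL^{O(1)},\qquad C_3(H)\gg X\LL^{-2}.
$$
\end{prop}
\begin{proof}
In a minimal tuple, a prime which occurs in one coordinate occurs in at least two. We apply Lemma~\ref{rankin} with all weights $1/2$, to the $2j$ ideals in the first case and to the $2m$ numerators and denominators in the second case. With Lemma~\ref{ideals}, this gives the upper bounds.

For the lower bounds, let the letter $q$ with subscripts denote balanced generators of distinct principal prime ideals with norm in $(Q/2,Q]$. For $C_{2j}$, take $Q=X^{1/j}$, and use the $j$ row products and the $j$ column products of a $j\times j$ array $(q_{ih})$. For $C_m^*$, take $Q=c_0X$ and use $(q_1/q_2,q_2/q_3,\ldots,q_m/q_1)$. For $C_3$, take $Q=X^{1/2}$ and use $(q_1q_2,q_1,q_2)$. Comparing valuations shows that these tuples are minimal and distinct, and there are $\gg Q/\LL$ choices for each $q$.
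\end{proof}

\section{Tuples of Odd Length and Proof of Theorem 1.1}
For $\bk\in\N^j$ and $\bl\in\N^{j+1}$, let $S(\bk,\bl)$ be the number of solutions of
\begin{equation}\label{odd}
\fx_1^{k_1}\cdots\fx_j^{k_j}=\fy_1^{l_1}\cdots\fy_{j+1}^{l_{j+1}}
\end{equation}
in ideals of norm at most $X$. We will apply Lemma~\ref{rankin} with
$$
\mathcal{M}=\{(\bb,\bc)\in\Z_{\geq0}^j\times\Z_{\geq0}^{j+1}\ |\ \bk\cdot\bb=\bl\cdot\bc\},
$$
writing $\sigma_i$ for the weight of $\fx_i$ and $\tau_h$ for the weight of $\fy_h$.

\subsection{Reduction to matched exponents}
\begin{lemma}\label{small}
For $j\geq1$, we have $C_{2j+1}(H)\ll X^{j-1+\epsilon}+\LL^{O(1)}\max_{\bk,\bl}S(\bk,\bl)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{ideals} i), it is enough to count the tuples of ideals generated by the coordinates. Write the relation with positive exponents on both sides. If one side has at most $j-1$ terms, then there are $O(X^{j-1})$ choices for these ideals, and $O(X^{\epsilon})$ choices for the others by Lemma~\ref{ideals} ii).

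Otherwise, \eqref{odd} holds after a permutation of the coordinates. For a fixed tuple of ideals, \eqref{odd} is a homogeneous linear system in $(\bk,\bl)$ with integer coefficients $O(\LL)$. Its real solutions with all coordinates at least $1$ form a nonempty polyhedron which has a vertex. By Cramer's rule, a positive multiple of this vertex is an integer vector with coordinates $O(\LL^{2j+1})$. Hence only $\LL^{O(1)}$ pairs $(\bk,\bl)$ are needed.
\end{proof}

For $v\in\N$, let $\alpha_v$ be the number of $i$ with $k_i=v$, and $\beta_v$ be the number of $h$ with $l_h=v$. Then $\sum_v(\beta_v-\alpha_v)=1$. We say that $(\bk,\bl)$ is {\it matched} if $\alpha_v\leq\beta_v$ for all $v$. In that case there is a unique $v_0$ with $\beta_{v_0}=\alpha_{v_0}+1$, and $\beta_v=\alpha_v$ for all $v\neq v_0$.

\begin{lemma}\label{unmatched}
If $(\bk,\bl)$ is not matched, or if $j=1$, then $S(\bk,\bl)\leq X^j\LL^{O(1)}$.
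\end{lemma}
\begin{proof}
Suppose that $(\bk,\bl)$ is not matched, so that $\Delta=\sum_v\max(\alpha_v-\beta_v,0)\geq1$. Put $\theta(v)=2/3$ if $\alpha_v>\beta_v$, and $\theta(v)=1/3$ otherwise. Take $\sigma_i=1-\theta(k_i)$ and $\tau_h=\theta(l_h)$. The sum of the weights is
$$
j+\sum_v\theta(v)(\beta_v-\alpha_v)=j+\frac{1+\Delta}3-\frac{2\Delta}3\leq j.
$$
There is no vector of degree $1$ in $\mathcal{M}$. A vector of degree $2$ has $b_i=c_h=1$ with $k_i=l_h$, so its weight is $1$. All other nonzero vectors have degree at least $3$ and weight at least $1$. Thus Lemma~\ref{rankin} applies.

If $j=1$ and $(\bk,\bl)$ is matched, say $k_1=l_1$, then $\fy_1$ divides $\fx_1$, and these two ideals determine $\fy_2$. Hence $S(\bk,\bl)\ll X\LL$.
\end{proof}

\subsection{The upper bound for matched exponents}
From now until the end of Section 3.3, let $j\geq2$ and $t=t_j$. The derivative of $u^{j-1}E(u)$ is $u^{j-2}((j-1)E(u)-e^{-u})$, so
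\begin{equation}\label{mu}
\mu:=\max_{u>0}\frac{u^{j-1}E(u)}{(j-1)!}=\frac{t^{j-1}e^{-t}}{(j-1)\,(j-1)!}.
\end{equation}
We use the parameters
$$
\Lambda=\left(\frac{\LL}{\log\LL}\right)^{1-1/j},\quad P=\frac{\LL^{1-1/j}}{(\log\LL)^2},\quad \ell=\log P,\quad Y=\frac{\LL}{\ell},\quad \xi=\left(\frac{(j-1)\mu}Y\right)^{1/j}.
$$
Then $P=o(\Lambda)$ and $\ell\sim(1-1/j)\log\LL$. Therefore,
\begin{equation}\label{saddle}
\xi Y+\mu\xi^{1-j}=\frac j{j-1}\,\xi Y=(\gamma_j+o(1))\Lambda.
\end{equation}

\begin{prop}\label{upper}
Uniformly for matched $(\bk,\bl)$, we have $S(\bk,\bl)\leq X^j\exp((\gamma_j+o(1))\Lambda)$.
\end{prop}
\begin{proof}
Fix $B\geq2$. In this proof, the terms $o(\cdot)$ and $O_B(\cdot)$ may depend on $B$, and the other implied constants do not. Put $\eta=\xi/\ell$ and take $X$ so large that $\eta B\leq1/100$. Call an index $i$ or $h$ {\it low} if its exponent $k_i$ or $l_h$ is less than $v_0$, and {\it high} otherwise. Let
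$$
f(v)=\min(v/v_0,B).
$$
This function is subadditive, and $f(v)\geq1$ for $v\geq v_0$. We give all low indices the weight $1/2$, and the high indices the weights
$$
\sigma_i=1-\eta f(k_i),\qquad\tau_h=\eta f(l_h).
$$
Since $(\bk,\bl)$ is matched, the sum of all weights is $j+\eta$. As $\eta\LL=\xi Y$, Lemma~\ref{rankin} gives
\begin{equation}\label{start}
\log S(\bk,\bl)\leq j\LL+\xi Y+\sum_{|\fp|\leq X}\log F(|\fp|).
\end{equation}

We sort the vectors of $\mathcal{M}$ by the half-integer
$$
W=\frac12\sum_{i\ \mathrm{low}}b_i+\frac12\sum_{h\ \mathrm{low}}c_h+\sum_{i\ \mathrm{high}}b_i.
$$
A nonzero vector has $\bb\neq\mathbf{0}$ and $\bc\neq\mathbf{0}$. If $\bb$ is the unit vector at a low index, then $\bc$ is supported on low indices. Hence $W\geq1$ for every nonzero vector.

\medskip
$\mathbf{1.}$ {\it Small primes, and the vectors with $W\geq3/2$.} The weight of $(\bb,\bc)$ is at least $0.99W+\eta\sum_{h\ \mathrm{high}}c_h$. Let $h_0$ be an index with the largest $l_h$. It is high, and $l_{h_0}\geq k_i$ for all $i$, so $c_{h_0}\leq|\bb|\leq2W$. For a given $W$, there are $O(W^{2j+1})$ choices for $\bb$, $c_{h_0}$, and the low coordinates of $\bc$. At most $j$ coordinates of $\bc$ remain, and if there are any, one of them is determined by the others. Thus the vectors with a given $W\geq1$ contribute
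$$
\ll W^{2j+1}q^{-0.99W}(1-2^{-\eta})^{1-j}\ll W^{2j+1}q^{-0.99W}\eta^{1-j}
$$
to $F(q)$ for $q\geq2$. In particular $\log F(q)\ll\log\LL$, and the primes with $|\fp|\leq P$ contribute $O(P)=o(\Lambda)$ to \eqref{start}.

For $|\fp|>P$ we use $\log F\leq F-1$. The vectors with $W\geq3/2$ then contribute
$$
\ll\eta^{1-j}\sum_{|\fp|>P}|\fp|^{-1.4}\ll\Lambda\ell^{j-1}P^{-0.4}=o(\Lambda).
$$

$\mathbf{2.}$ {\it The vectors with $W=1$.} If $\bb$ is supported on low indices, then $\bk\cdot\bb<2v_0$, so there are $O(1)$ such vectors. They have weight at least $1$ and contribute $O(\log\LL)$.

Otherwise $\bb$ is the unit vector at a high index $i$, the vector $\bc$ is supported on high indices, and $\bl\cdot\bc=k_i$. The weight is
$$
1+\eta(U(\bc)-f(k_i)),\qquad\textrm{where }U(\bc)=\sum_hf(l_h)c_h\geq|\bc|.
$$
It is at least $1$ by the subadditivity of $f$. Hence the vectors with $U(\bc)\leq B^2$ contribute $O_B(\log\LL)$. If $U(\bc)>B^2$, then $U(\bc)-f(k_i)\geq(1-1/B)U(\bc)$.

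By the prime ideal theorem, the number of $\fp$ with $P<|\fp|\leq y$ is at most $(1+o(1))\int_P^ydu/\log u+O(P/\ell)$, uniformly for $y\geq P$. Partial summation gives, uniformly for $D>0$,
$$
\sum_{|\fp|>P}|\fp|^{-1-\eta D}\leq(1+o(1))\psi(\xi D),\qquad\psi(u)=E(u)+\frac{c_1e^{-u}}{\ell},
$$
with a constant $c_1=c_1(K)>0$. Put $\xi'=(1-1/B)\xi$. It remains to bound, for each high $i$, the sum
$$
\Sigma_i=\sum_{\bc}\psi(\xi'U(\bc))
$$
over the $\bc$ supported on high indices with $\bl\cdot\bc=k_i$ and $U(\bc)>B^2$.

\medskip
$\mathbf{3.}$ {\it The sums $\Sigma_i$.} Such a $\bc$ is not a unit vector, so it is supported on
$$
R_i=\{h\ |\ v_0\leq l_h<k_i\}.
$$
Since some $l_h$ equals $k_i$, we have $|R_i|\leq j$. If $|R_i|=j$, then $k_i$ is the largest of the $l_h$ and $\beta_{k_i}=1$. As $\alpha_{k_i}\leq\beta_{k_i}$, this happens for at most one $i$.

{\bf Case 1}: $|R_i|=j$, and $l_h\leq Bv_0$ for all $h\in R_i$.

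Here $U(\bc)$ takes the single value $U=k_i/v_0$, and we may assume $U>B^2$. The vector $\bc$ is determined by $j-1$ of its coordinates in $R_i$, and their sum is at most $U$. So there are at most $(U+j)^{j-1}/(j-1)!$ vectors. By \eqref{mu},
$$
\Sigma_i\leq\frac{(U+j)^{j-1}}{(j-1)!}\psi(\xi'U)\leq\left(1+O\left(\frac1B\right)+o(1)\right)\mu\xi^{1-j}.
$$

{\bf Case 2}: All other $i$.

For every $y>0$, the number of $\bc$ with $B^2<U(\bc)\leq y$ is $O(y^{j-1}/B)$. To see this, we may assume $y>B^2$. If $|R_i|\leq j-1$, then the number is $O(y^{j-2})$. If $|R_i|=j$, then $f(l_h)=B$ for some $h\in R_i$, and so $c_h\leq y/B$. One of the other $j-1$ coordinates is determined by the rest, so the number is $O(y^{j-2}(y/B+1))$. Since $\psi$ is decreasing, partial summation gives
$$
\Sigma_i\ll\frac{\xi^{1-j}}B\int_0^{\infty}u^{j-2}\psi(u)\,du\ll\frac{\xi^{1-j}}B.
$$

Inserting these estimates in \eqref{start}, we obtain
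$$
\log S(\bk,\bl)\leq j\LL+\xi Y+\mu\xi^{1-j}+O(\Lambda/B)+o(\Lambda).
$$
Since $B$ is arbitrary, the result follows from \eqref{saddle}.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{lower}
We have $C_{2j+1}(H)\geq X^j\exp((\gamma_j+o(1))\Lambda)$.
\end{prop}
\begin{proof}
We construct solutions of \eqref{family} with
$$
k=\lfloor t/\xi\rfloor.
$$
Let $z=\binom{k+j-1}{j-1}$ be the number of ways to write $\fp^k$ as an ordered product of $j$ ideals. By \eqref{mu} and the definition of $\xi$,
\begin{equation}\label{kz}
kz\sim te^tY,\qquad z\sim e^t\xi Y\asymp\Lambda.
\end{equation}

$\mathbf{1.}$ {\it The small prime factors.} Fix $A>1$, and allow implied constants to depend on $A$. Put $\kappa=t/\ell$. Let $\mathcal{P}$ be the set of $\fp$ with $\LL^{1-1/j}<|\fp|\leq P^A$, and put $g_{\fp}=z|\fp|^{-1-\kappa}$. Then $g_{\fp}=o(1)$ uniformly on $\mathcal{P}$. By the prime ideal theorem,
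$$
\sum_{\fp\in\mathcal{P}}g_{\fp}\sim z(E(t)-E(At)),\qquad\sum_{\fp\in\mathcal{P}}g_{\fp}\log|\fp|\sim\frac z{\kappa}(e^{-t}-e^{-At}).
$$
Form a random squarefree ideal $\fu$ by including each $\fp\in\mathcal{P}$ independently with probability $g_{\fp}/(1+g_{\fp})$. The mean of $\log|\fu|$ has order $z\ell$, and its variance is $O(z\ell^2)$. By Chebyshev's inequality, there is a set $\mathcal{U}$ of probability $1-o(1)$ on which, uniformly,
\begin{equation}\label{typ}
\kappa\log|\fu|\sim z(e^{-t}-e^{-At}).
\end{equation}
Let $\omega(\fu)$ be the number of prime factors of $\fu$. The probability of $\fu$ is equal to $z^{\omega(\fu)}|\fu|^{-1-\kappa}\prod_{\fp\in\mathcal{P}}(1+g_{\fp})^{-1}$. Hence,
\begin{equation}\label{usum}
\sum_{\fu\in\mathcal{U}}\frac{z^{\omega(\fu)}}{|\fu|}=\exp\Big(z\big(E(t)+e^{-t}-E(At)-e^{-At}+o(1)\big)\Big).
\end{equation}
By \eqref{kz} and \eqref{typ}, every $\fu\in\mathcal{U}$ satisfies
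\begin{equation}\label{size}
k\log|\fu|\sim(1-e^{-(A-1)t})\LL.
\end{equation}
In particular, $|\fu|=X^{o(1)}$.

\medskip
$\mathbf{2.}$ {\it Factorizations of $\fu^k$.} Fix $\fu\in\mathcal{U}$, and choose one of the $z^{\omega(\fu)}$ factorizations $\fu^k=\fw_1\cdots\fw_j$ uniformly at random. The choices at different primes are independent. Thus $\log|\fw_h|$ has mean $(k/j)\log|\fu|$, and variance at most
$$
k^2\sum_{\fp|\fu}\log^2|\fp|\ll k\ell\LL=o(\LL^2).
$$
Fix once and for all one prime ideal in each ideal class, and let $\fr$ be the one for which $\fu\fr$ is principal. Replace $\fw_1$ by $\fw_1\fr^k$. This changes $\log|\fw_1|$ by $O(k)=o(\LL)$. By \eqref{size} and Chebyshev's inequality, we obtain at least $z^{\omega(\fu)}/2$ factorizations
$$
(\fu\fr)^k=\fw_1\cdots\fw_j\quad\textrm{with all }|\fw_h|\leq X^{1/j}.
$$

$\mathbf{3.}$ {\it The large prime factors.} Choose distinct prime ideals $\fq_{ih}$, for $1\leq i\leq j-1$ and $1\leq h\leq j$, with norms in $(X^{1/j}/2,X^{1/j}]$. We require $\fq_{1h}\fw_h$ to be principal, and $\fq_{ih}$ to be principal for $i\geq2$. Choose a principal prime ideal $\fy_0$ with $X/2<|\fy_0\fu\fr|\leq X$. The number of choices is $\gg X^j|\fu|^{-1}\LL^{-j(j-1)-1}$. Put
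$$
\fx_0=\fy_0\fu\fr,\qquad\fx_i=\prod_{h=1}^j\fq_{ih}\ \ (1\leq i<j),\qquad\fy_h=\fw_h\prod_{i=1}^{j-1}\fq_{ih}\ \ (1\leq h\leq j).
$$
These $2j+1$ ideals, including $\fy_0$, are principal and have norms in $[X^{1/3},X]$. They satisfy
$$
\fx_0^k\fx_1\cdots\fx_{j-1}=\fy_0^k\fy_1\cdots\fy_j.
$$
They determine $\fu$, the $\fq_{ih}$, and the $\fw_h$, so different choices give different tuples.

Suppose that $\prod_{i\geq0}\fx_i^{a_i}=\prod_{h\geq0}\fy_h^{a'_h}$. The valuation at $\fy_0$ gives $a_0=a'_0$. The valuations at the $\fq_{ih}$ show that all the other exponents have a common value $a$. The valuation at $\fr$ then gives $a_0=ka$. Thus the relations among the ideals form a group of rank $1$, generated by a vector with no zero coordinate.

\medskip
$\mathbf{4.}$ {\it Generators.} Let $x_i$ and $y_h$ be the balanced generators. The quotient of the two sides of \eqref{family} is a unit $\varepsilon$ with $\log|\sigma(\varepsilon)|=O(k)=o(\LL)$ for all $\sigma$. After multiplying $y_1$ by this unit, \eqref{family} holds, and all conjugates of all coordinates still have modulus at least $1$. So the heights are at most $H$. The tuple is minimal by Step 3. Therefore,
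$$
C_{2j+1}(H)\gg X^j\LL^{-j(j-1)-1}\sum_{\fu\in\mathcal{U}}\frac{z^{\omega(\fu)}}{|\fu|}.
$$
By the definition of $t$, together with \eqref{kz} and \eqref{saddle},
$$
z(E(t)+e^{-t})=\frac j{j-1}ze^{-t}\sim\frac j{j-1}\xi Y\sim\gamma_j\Lambda.
$$
Since $A$ is arbitrary, the result follows from \eqref{usum}.
\end{proof}

\subsection{Proof of Theorem 1.1}
By Lemmas~\ref{small} and~\ref{unmatched} and Propositions~\ref{upper} and~\ref{lower}, we have for $j\geq2$,
$$
C_{2j+1}(H)=X^j\exp\left((\gamma_j+o(1))\left(\frac{\LL}{\log\LL}\right)^{1-1/j}\right).
$$
The same two lemmas and Proposition~\ref{easy} give $C_3(H)=X\LL^{O(1)}$. The numbers $C_{2j}(H)$ and $C_m^*(H)$ are estimated in Proposition~\ref{easy}. Now \eqref{m1}, \eqref{m2}, and \eqref{m3} follow from Lemma~\ref{extend} with $m=s+1$ and from \eqref{T}. \qed

\section{Coprime Arrays and Proof of Theorem 1.2}
In this section $K=\Q$, so $X=H$ and $\LL=\log H$. Changing signs of the coordinates does not affect minimality. Thus $C_m(H)=2^mN_m(H)$ and $C_m^*(H)=2^mN_m^*(H)$, where $N_m$ and $N_m^*$ count the minimal tuples with positive coordinates. A positive integer is {\it $r$-full} if each of its prime factors occurs with exponent at least $r$. Let $\tau_v$ now denote the $v$-fold divisor function. By the Euler product,
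\begin{equation}\label{full}
\sum_{R\ r\textrm{-full}}\frac{\tau_v(R)}{R^{\theta}}<\infty\qquad\textrm{if }\theta>\frac1r.
\end{equation}

\subsection{Relations with equal exponents}
Let $A_j(H)$ be the number of solutions of
\begin{equation}\label{equal}
x_1\cdots x_j=y_1\cdots y_j
\end{equation}
in positive integers not exceeding $H$. Let $A_j^*(H)$ be the number of those with $\gcd(x_i,y_i)=1$ for all $i$. The main term of $A_j(H)$ is known~\cite{HNR},~\cite{HL}. We give a proof which covers $A_j^*(H)$ at the same time.

We consider arrays indexed by a set $\mathcal{E}$, which is either $\{1,\ldots,j\}^2$ with $j\geq2$, or this set without its diagonal with $j\geq3$. Write $V=V_j$ or $V=V_j^*$ accordingly, and put $\delta=|\mathcal{E}|-2j+1\geq1$. We regard $\mathcal{E}$ as the edge set of a bipartite graph on the rows and the columns. This graph is regular, and it remains connected if any one edge is deleted. The constant array is therefore a relative interior point of a polytope of dimension $\delta$, so $V>0$.

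\begin{lemma}\label{box}
Let $H_i,H'_h\in(0,H]$ satisfy $\prod_iH_i=\prod_hH'_h=Z$. The number of arrays in $\N^{\mathcal{E}}$ whose $i$-th row product is at most $H_i$ and whose $h$-th column product is at most $H'_h$, for all $i$ and $h$, is
$$
\binom{2j-2}{j-1}VZ\LL^{\delta}+O\left(Z\LL^{\delta-1}\left(1+\log\frac{H^j}Z\right)\right).
$$
\end{lemma}
\begin{proof}
Let $\mathcal{R}\subseteq[1,\infty)^{\mathcal{E}}$ be the region defined by the same inequalities. We find its volume by taking the logarithms of the entries as variables. Fix a spanning tree of the graph. As new coordinates, take the $\delta$ variables outside the tree together with $2j-1$ of the row and column sums. This change is unimodular, as we see by removing the leaves of the tree one at a time.

Let $V(\mathbf{s})$ be the volume, in the $\delta$ variables outside the tree, of the set of nonnegative arrays with vector of row and column sums $\mathbf{s}$. Let $\mathbf{s}_0=(\log H_i,\log H'_h)$. Then
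\begin{equation}\label{vol}
\mathrm{vol}(\mathcal{R})=Z\int e^{-(r_1+\cdots+r_j)}V(\mathbf{s}_0-\mathbf{r})\,d\mathbf{r},
\end{equation}
where $\mathbf{r}=(r_i,r'_h)$ is nonnegative with $\sum r_i=\sum r'_h$, and $d\mathbf{r}$ is Lebesgue measure in $2j-1$ of these coordinates.

The variables outside the tree lie in $[0,\LL]$. Every edge of the tree lies on a cycle, so its variable is a nonzero integer linear form in the variables outside the tree, plus a linear form in $\mathbf{s}$. Therefore, replacing $\mathbf{s}_0-\mathbf{r}$ by $(\LL,\ldots,\LL)$ changes the polytope only within $O(1)$ slabs of width $O(\log(H^j/Z)+\sum r_i)$. This gives
$$
V(\mathbf{s}_0-\mathbf{r})=V\LL^{\delta}+O\left(\LL^{\delta-1}\left(\log\frac{H^j}Z+\sum r_i\right)\right).
$$
Also,
$$
\int e^{-(r_1+\cdots+r_j)}d\mathbf{r}=\int_0^{\infty}e^{-u}\left(\frac{u^{j-1}}{(j-1)!}\right)^2du=\binom{2j-2}{j-1}.
$$
Thus $\mathrm{vol}(\mathcal{R})$ satisfies the stated formula.

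The cubes $\mathbf{a}+[0,1)^{\mathcal{E}}$, with $\mathbf{a}$ an integer point of $\mathcal{R}$, cover $\mathcal{R}$. The cubes $\mathbf{a}-[0,1)^{\mathcal{E}}$, for those $\mathbf{a}$ with all entries at least $2$, are disjoint subsets of $\mathcal{R}$. It remains to bound the number of $\mathbf{a}$ with a given entry equal to $1$. Their cubes $\mathbf{a}+[0,1)^{\mathcal{E}}$ lie in the region with bounds $2^jH_i$ and $2^jH'_h$ in which this entry is at most $2$. Applying \eqref{vol} with a spanning tree avoiding this entry, we see that the volume of that region is $O(Z\LL^{\delta-1})$.
\end{proof}

Solving \eqref{equal} by an array of factors is a standard device, see for example~\cite{GS}. We remove the coprimality conditions by M\"obius inversion over a graph, as was done by Arias de Reyna and Heyman~\cite{RH}, and under hyperbolic constraints by Kim~\cite[Section 2]{K}.

\begin{prop}\label{eq}
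For $j\geq2$ and $j\geq3$ respectively, we have
\begin{align*}
A_j(H)&=\left(\binom{2j-2}{j-1}\rho_jV_j+O(\LL^{-1})\right)H^j\LL^{(j-1)^2},\\
A_j^*(H)&=\left(\binom{2j-2}{j-1}\rho_jV_j^*+O(\LL^{-1})\right)H^j\LL^{j^2-3j+1}.
\end{align*}
\end{prop}
\begin{proof}
Given a solution of \eqref{equal} and a prime $p$, cut the interval $[0,\nu_p(x_1\cdots x_j))$ into consecutive intervals $I_i$ of lengths $\nu_p(x_i)$, and also into consecutive intervals $J_h$ of lengths $\nu_p(y_h)$. Let $\nu_p(a_{ih})$ be the length of $I_i\cap J_h$. Then
\begin{equation}\label{chain}
x_i=\prod_ha_{ih},\qquad y_h=\prod_ia_{ih},\qquad\gcd(a_{ih},a_{i'h'})=1\ \textrm{ if }i<i'\textrm{ and }h>h'.
\end{equation}
This is the only array satisfying \eqref{chain}, because \eqref{chain} implies
$$
\prod_{i\leq I,\ h\leq J}a_{ih}=\gcd(x_1\cdots x_I,\ y_1\cdots y_J)
$$
for all $I$ and $J$. The further conditions $\gcd(x_i,y_i)=1$ mean that $a_{ii}=1$, and that $\gcd(a_{ih},a_{i'i})=1$ for $h,i'\neq i$. In both cases, we are counting arrays in $\N^{\mathcal{E}}$ with row and column products at most $H$, in which entries adjacent in a certain graph $G$ on $\mathcal{E}$ are coprime.

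For $\mathcal{F}\subseteq\mathcal{E}$, put $g(\mathcal{F})=\sum(-1)^{|\mathcal{F}|-|\mathcal{F}'|}$, where the sum is over the subsets $\mathcal{F}'\subseteq\mathcal{F}$ which are independent in $G$. Then $g(\emptyset)=1$, and $g$ vanishes on sets with one element. For an array $\mathbf{M}=(M_e)$ of squarefree integers, put $g(\mathbf{M})=\prod_pg(\{e\ |\ p\textrm{ divides }M_e\})$. By M\"obius inversion, the indicator function of the coprimality conditions is the sum of $g(\mathbf{M})$ over all $\mathbf{M}$ with $M_e|a_e$ for all $e$.

For each $\mathbf{M}$, we apply Lemma~\ref{box} to the array $(a_e/M_e)$, with $Z=H^j/M$ where $M=\prod M_e$. If $g(\mathbf{M})\neq0$, then $M$ is $2$-full and $g(\mathbf{M})\ll M^{\epsilon}$. By \eqref{full}, the error terms sum to $O(H^j\LL^{\delta-1})$. The main terms give the factor
$$
\sum_{\mathbf{M}}\frac{g(\mathbf{M})}M=\prod_p\sum_{\mathcal{F}}\frac{g(\mathcal{F})}{p^{|\mathcal{F}|}}=\prod_p\left(1-\frac1p\right)^{|\mathcal{E}|}\sum_{\mathcal{F}'\ \mathrm{independent}}(p-1)^{-|\mathcal{F}'|}.
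$$
The last sum is the sum of $1/\prod a_e$ over the admissible arrays of powers of $p$. It is therefore the sum of $1/(x_1\cdots x_j)$ over the corresponding solutions of \eqref{equal} in powers of $p$. For $A_j$ this is $\sum_{\nu}\binom{\nu+j-1}{j-1}^2p^{-\nu}$, and $|\mathcal{E}|=j^2$. For $A_j^*$, removing the $j$ common factors $\gcd(x_i,y_i)$ multiplies this sum by $(1-1/p)^j$, and $|\mathcal{E}|=j^2-j$. Hence the product is $\rho_j$ in both cases. It converges absolutely and has positive factors, so $\rho_j>0$.
\end{proof}

\subsection{Relations with unequal exponents}
The next estimate treats all the other exponent vectors at once.

\begin{prop}\label{uneq}
Let $j\geq2$. The number of $(x_1,\ldots,x_j,y_1,\ldots,y_j)\in(\N\cap[1,H])^{2j}$ satisfying
$$
x_1^{k_1}\cdots x_j^{k_j}=y_1^{l_1}\cdots y_j^{l_j}
$$
for some positive integers $k_i,l_h$, not all equal, is $O(H^j\LL^{(j-1)(j-2)})$. If $j\geq3$, and we also require $k_i=l_i$ and $\gcd(x_i,y_i)=1$ for all $i$, then the number is $O(H^j\LL^{(j-1)(j-3)})$.
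\end{prop}
\begin{proof}
Partition the $2j$ variables into classes according to their exponents. There are at least two classes, and there are $O(1)$ possible partitions. Go through the pairs $x_i,y_h$ in a common class, each time removing the greatest common divisor $a_{ih}$ of what is left of $x_i$ and $y_h$. We obtain
$$
x_i=u_i\prod_ha_{ih},\qquad y_h=u'_h\prod_ia_{ih},\qquad\prod_iu_i^{k_i}=\prod_h(u'_h)^{l_h},
$$
where $\gcd(u_i,u'_h)=1$ whenever $k_i=l_h$. A prime factor of $R=\prod u_i\prod u'_h$ occurs on both sides of the last equation. It cannot have exponent $2$ in $R$, since it would then divide some $u_i$ and $u'_h$ with $k_i=l_h$. Hence $R$ is $3$-full.

We now forget the exponents. Fix the partition and the numbers $u_i,u'_h\leq H$ with $R$ being $3$-full, and count the arrays $(a_{ih})$. Consider a class containing $\alpha$ of the $x_i$ and $\beta$ of the $y_h$. Let $Z=\prod(H/u_i)$ and $Z'=\prod(H/u'_h)$, where the products are over this class. The product of the entries belonging to the class is at most $\min(Z,Z')$. So these entries can be chosen in at most $\min(Z,Z')\LL^{O(1)}$ ways.

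{\bf Case 1}: Some class has $\alpha\neq\beta$, say $\alpha<\beta$.

We use $\min(Z,Z')\leq Z^{3/5}(Z')^{2/5}$ for this class, and $\min(Z,Z')\leq(ZZ')^{1/2}$ for the others. The number of arrays is at most $H^{j-1/10}R^{-2/5}\LL^{O(1)}$.

{\bf Case 2}: Every class has $\alpha=\beta$.

In each class, fix a bijection between the rows and the columns, and choose first the $\alpha(\alpha-1)$ entries off this bijection. Each remaining entry has one upper bound from its row and one from its column, and we use their geometric mean. The number of choices for the class is at most
$$
(ZZ')^{1/2}\Big(\sum_{a\leq H}\frac1a\Big)^{\alpha(\alpha-1)}.
$$
As there are at least two classes, $\sum\alpha(\alpha-1)\leq(j-1)(j-2)$. Thus the number of arrays is $O(H^jR^{-1/2}\LL^{(j-1)(j-2)})$.

Summing over the $u_i$ and $u'_h$ by \eqref{full}, we obtain the first assertion. For the second assertion, only Case 2 occurs, and $a_{ii}=1$. A class with $\alpha=1$ has no free entry. In a class with $\alpha\geq2$, we take a bijection without fixed points, which leaves $\alpha(\alpha-2)$ other free entries. The sum of $\alpha(\alpha-2)$ over the classes with $\alpha\geq2$ is at most $(j-1)(j-3)$ if some class has $\alpha=1$, and at most $j(j-4)<(j-1)(j-3)$ otherwise.
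\end{proof}

\subsection{Triples}
\begin{prop}\label{triple}
We have $N_3(H)=6H\LL\log\LL+O(H\LL)$.
\end{prop}
\begin{proof}
A minimal triple of positive integers satisfies a unique relation $x^k=y^{l}z^{l'}$ with positive exponents and $\gcd(k,l,l')=1$, where $x$ is one of the three coordinates and $y,z$ are the other two in their given order. We fix the position of $x$.

{\bf Case 1}: $k=l$ or $k=l'$.

If both hold, then $x=yz$, and there are $O(H\LL)$ triples. By symmetry, consider $k=l$. Then $\gcd(k,l')=1$, so $z=u^k$ and $x=yu^{l'}$ for an integer $u\geq2$. Conversely, such a triple is minimal exactly when $y$ and $u$ are multiplicatively independent. Since $k\leq\LL/\log2$, the terms with $l'\geq2$ contribute $\ll\LL\sum_{u,l'\geq2}Hu^{-l'}\ll H\LL$.

Let $l'=1$. There are $O(H)$ pairs $(k,u)$ with $u^k\leq H$, and for each of them $O(\LL)$ values of $y\leq H$ for which $(y,u)$ is dependent. The number of minimal triples is thus
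$$
\sum_{k\leq\LL/\log2}\ \sum_{2\leq u\leq H^{1/k}}\frac Hu+O(H\LL)=H\sum_{k\leq\LL/\log2}\frac{\LL}k+O(H\LL)=H\LL\log\LL+O(H\LL).
$$
So Case 1 gives $2H\LL\log\LL+O(H\LL)$.

{\bf Case 2}: $k\neq l$ and $k\neq l'$.

The valuation vector of $(x,y,z)$ at any prime factor of $xyz$ has degree at least $3$. The possible vectors of degree $3$ are
$$
(1,2,0),\quad(1,1,1),\quad(1,0,2),\quad(2,1,0),\quad(2,0,1).
$$
They require $k=2l$, $k=l+l'$, $k=2l'$, $l=2k$, and $l'=2k$ respectively. If more than two of these equations hold, then they are the first three. Let $u_1,u_2,u_3$ be the parts of $x,y,z$ composed of the primes whose vector has degree at least $4$. Then $R=u_1u_2u_3$ is $4$-full. By \eqref{full}, it is enough to show that there are $O(HR^{-1/3}\LL)$ triples with given $u_1,u_2,u_3$.

Suppose that at most two of the five vectors occur. Once they are specified, the triple is determined by two positive integers $a,b$ with $R(ab)^3=xyz\leq H^3$, and the bound follows. Otherwise,
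$$
x=u_1abc,\qquad y=u_2a^2b,\qquad z=u_3bc^2.
$$
From $x\max(y,z)^2\leq H^3$, we obtain
$$
b\leq\frac H{R^{1/3}ac}\min\left(\frac{c}{\lambda},\frac{\lambda}c\right)^{2/3},\qquad\textrm{where }\lambda=a\sqrt{u_2/u_3}.
$$
The sum of the right side over $c$ is $O(HR^{-1/3}/a)$, and summing over $a\leq H$ gives the bound.

Multiplying by $3$ for the position of $x$, we obtain the result.
\end{proof}

\subsection{Proof of Theorem 1.2}
We have $T\sim2H$ and $T^*\sim12H^2/\pi^2$. Formula \eqref{q1} follows from Lemma~\ref{extend} and Proposition~\ref{triple}.

Next, consider a minimal $2j$-tuple of positive integers with $j\geq2$. If one side of its relation has fewer than $j$ terms, then there are $O(H^{j-1+\epsilon})$ possibilities by Lemma~\ref{ideals}. Otherwise, the relation determines one of the $\frac12\binom{2j}j$ partitions of the coordinates into two sets of size $j$. The tuples whose exponents are not all equal are bounded by Proposition~\ref{uneq}, and the others solve \eqref{equal}.

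Conversely, a solution of \eqref{equal} which is not minimal has a nonzero relation with a zero exponent. Adding to it a large multiple of the relation \eqref{equal}, we see that this solution is also counted in Proposition~\ref{uneq}. Hence,
$$
N_{2j}(H)=\frac12\binom{2j}jA_j(H)+O\left(H^j\LL^{(j-1)(j-2)}\right).
$$
Now \eqref{q2} follows from Proposition~\ref{eq} and Lemma~\ref{extend}.

Finally, the relation of a minimal $m$-tuple of positive rationals has one of $2^{m-1}$ patterns of signs, up to an overall sign. Inverting coordinates preserves heights, so we may suppose that all exponents are positive. Write the coordinates as $x_i/y_i$ in lowest terms. The argument above, with the second part of Proposition~\ref{uneq}, gives
$$
N_m^*(H)=2^{m-1}A_m^*(H)+O\left(H^m\LL^{(m-1)(m-3)}\right).
$$
Since $(m-1)(m-3)<m^2-3m+1$ for $m\geq3$, we obtain \eqref{q3}. \qed

\section{Computations of the constants}
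Solving $(j-1)e^tE(t)=1$ numerically gives $t_2\approx0.435$ and $t_3\approx1.29$. Thus $\gamma_2\approx1.50$ and $\gamma_3\approx1.20$.

The doubly stochastic $2\times2$ matrices form a segment of lattice length $1$, and so do the doubly stochastic $3\times3$ matrices with zero diagonal. Hence $V_2=V_3^*=1$. From
$$
\sum_{\nu\geq0}(\nu+1)^2x^{\nu}=\frac{1+x}{(1-x)^3},\qquad\sum_{\nu\geq0}\binom{\nu+2}2^2x^{\nu}=\frac{1+4x+x^2}{(1-x)^5},
$$
we obtain
$$
\rho_2=\frac6{\pi^2},\qquad\rho_3=\prod_p\left(1-\frac1p\right)^4\left(1+\frac4p+\frac1{p^2}\right).
$$
Therefore, the numbers of minimal dependent tuples of positive integers up to $H$ of lengths $3$, $4$, and $5$ are
\begin{align*}
N_3(H)&\sim6H\log H\log\log H,\\
N_4(H)&\sim\frac{36}{\pi^2}H^2\log H,\\
N_5(H)&=H^2\exp\left((\gamma_2+o(1))\sqrt{\frac{\log H}{\log\log H}}\right).
\end{align*}
For triples of positive rationals, $N_3^*(H)\sim24\rho_3H^3\log H$.

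\end{document}
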